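\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\freeprod}{\mathop{\mbox{\Large$\ast$}}}

\begin{document}

\title[Symmetric commutator subgroups and homotopy groups]{A short proof of the Li--Wu theorem on symmetric commutator subgroups and homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55Q05, 20F12; Secondary 55U10}
\keywords{symmetric commutator subgroup, homotopy group, simplicial group, aspherical space}

\begin{abstract}
Li and Wu expressed the homotopy groups of a space with an aspherical partition as intersections of normal subgroups modulo symmetric commutator subgroups. Their proof rests on the higher van Kampen theorem of Brown and Loday. We prove the full theorem from one commutator lemma, Kan's loop group and the long exact homotopy sequence.
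\end{abstract}

\maketitle

\section{Introduction}

This article gives a short and direct proof of the main theorem of Li and Wu~\cite[Theorem 1.3]{LW}, which describes homotopy groups by means of commutator subgroups.

Let $R_1,\ldots,R_n$ be normal subgroups of a group $G$. Put $\n=\{1,\ldots,n\}$ and $[a,b]=a^{-1}b^{-1}ab$. For a nonempty set $I\subseteq\n$, the \textit{symmetric commutator subgroup} $R[I]$ is generated by the commutators
\begin{equation}\label{generators}
[[g_1,g_2],\ldots,g_m],\qquad g_s\in R_{i_s},
\end{equation}
where $(i_1,\ldots,i_m)$ runs over the orderings of $I$. In~\cite{LW} it is written $[[R_{i_1},R_{i_2}],\ldots,R_{i_m}]_S$. Thus $R[\{i\}]=R_i$. We also put
$$
R[\emptyset]=G,\qquad R_J=\prod_{j\in J}R_j,\qquad R_\emptyset=1,
$$
and use the same notation for other families of normal subgroups. The \textit{fat commutator subgroup} $[[R_1,\ldots,R_n]]$ is generated by the commutators, of any length and bracketing, whose entries are drawn from the $R_i$ with every index used at least once. The following result will be a by-product of our commutator lemma.

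\begin{thm}[{\cite[Theorems 1.1 and 1.2]{LW}}]\label{fat}
We have $[[R_1,\ldots,R_n]]=R[\n]$, and this group is generated by those commutators~\eqref{generators} for $I=\n$ in which $i_1=1$.
\end{thm}

We turn to the main theorem. Suppose that $X=A_1\cup\cdots\cup A_n$, where $A_i\cap A_j=A$ whenever $i\neq j$. Write $A_J=\bigcup_{j\in J}A_j$, with $A_\emptyset=A$. Following~\cite{LW}, we call $(A_1,\ldots,A_n)$ a \textit{cofibrant $n$-partition} of $X$ relative to $A$ if all the inclusions $A_I\subseteq A_J$, for $I\subseteq J$, are cofibrations. Cofibrations are understood to be closed, which is automatic for Hausdorff spaces. The base point lies in $A$.

\begin{thm}[{\cite[Theorem 1.3]{LW}}]\label{main}
Consider a cofibrant $n$-partition as above, with $n\geq2$, such that
\begin{enumerate}
\item[(i)] $A_J$ is a path-connected $K(\pi,1)$-space for every $J\subsetneq\n$, and
\item[(ii)] each homomorphism $\pi_1(A)\to\pi_1(A_i)$ is onto.
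\end{enumerate}
Put $G=\pi_1(A)$ and $R_i=\Ker(G\to\pi_1(A_i))$. Then the following hold.
\begin{enumerate}
\item If $I\subsetneq\n$, then $\bigcap_{i\in I}R_i=R[I]$.
\item If $I\subseteq\n$ has $m\geq2$ elements and $J=\n\smallsetminus I$, then
$$
\pi_m(X)\cong\Bigl(\,\bigcap_{i\in I}R_iR_J\Bigr)\Big/\,R[I]R_J.
$$
In particular, $\pi_n(X)\cong(R_1\cap\cdots\cap R_n)/R[\n]$.
\end{enumerate}
\end{thm}

For example, remove $n$ open discs with disjoint closures from $X=S^2$ to obtain $A$, and put back the $i\,$th disc to obtain $A_i$. The two theorems then give Wu's formula~\cite[Theorem 1.7]{Wu} for $\pi_n(S^2)$. Applications to links, surfaces and braids are found in~\cite{LW}.

The case $n=2$ of Theorem~\ref{main} is due to Brown~\cite{Brown}; see also~\cite{BL}. The only earlier proof of the general case known to us is that of Li and Wu. It applies a theorem of Ellis and Mikhailov~\cite{EM}, which depends on the computation of universal crossed $n$-cubes by Ellis and Steiner~\cite{ES}, and hence on the van Kampen theorem for $n$-cubes of spaces~\cite{BL}. Li and Wu verify the connectivity hypothesis of~\cite{EM} by induction. They then identify the denominator by means of the equality in Theorem~\ref{fat}, which takes several double inductions.

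None of these results is used in our proof of Theorem~\ref{main}. We model the loop spaces of the $A_J$ by quotients $P/N_J$ of one simplicial group, chosen so that the maps $P\to P/N_k$ have convenient splittings in each degree. The splittings force the symmetric commutator subgroups of the $N_i$ to form short exact sequences, and the theorem is read off from the long exact sequences. This avoids the higher van Kampen theorem because we never need a presentation of $\pi_0(N[\n])$. We only need its image in $G$, which is plainly $R[\n]$.

Several ingredients have precedents. Our short exact sequences form a cube of fibrations in the sense of Loday~\cite{Loday}, and the dimension shift at the end of the proof is the one used in~\cite{EM}. Simplicial groups were used by Wu~\cite{Wu} for $S^2$, and by Ellis~\cite{Ellis} and Donadze, Inassaridze and Porter~\cite{DIP} for higher Hopf formulas. Using retractions to express an intersection of kernels by commutators is a known device~\cite{Stanford,Wu}, and Lemma~\ref{split} is close in method to~\cite[Lemma 5 and Proposition 6]{DIP}. Our contribution is to make this device apply to an arbitrary partition (Lemma~\ref{model}), with the symmetric commutator subgroups themselves as the fibres.

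Section~\ref{section2} contains the commutator lemma and the proof of Theorem~\ref{fat}. Theorem~\ref{main} is proved in Section~\ref{section3}.

\section{A Commutator Lemma and the Proof of Theorem~\ref{fat}}\label{section2}

\subsection{The Lemma}
We abbreviate $I\cup\{k\}$ to $I+k$ and $I\smallsetminus\{i\}$ to $I-i$. Let $N_1,\ldots,N_n$ be normal subgroups of a group $P$. The generators of $N[I]$ form a conjugation-invariant set, so $N[I]$ is normal. If two subgroups $U,V$ are generated by conjugation-invariant sets, then $[U,V]$ is generated by the commutators of their generators. Hence
\begin{equation}\label{recursion}
N[I]=\prod_{i\in I}\bigl[N[I-i],N_i\bigr]\qquad\text{for } |I|\geq2.
\end{equation}
We need Hall's three subgroups theorem~\cite[Theorem 5.2]{MKS}: for normal subgroups $U,V,W$ one has $[U,[V,W]]\leq[[U,V],W]\cdot[[U,W],V]$.

\begin{lem}\label{split}
Let $k\notin I$, and let $e$ be an endomorphism of $P$ with $e(N_k)=1$ and $e(g)\equiv g \pmod{N_k}$ for all $g\in P$. Suppose that each $N_i$, $i\in I$, is the normal closure of a set of elements fixed by $e$. Then
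$$
N[I]\cap N_k=N[I+k].
$$
\end{lem}

\begin{proof}
The inclusion $N[I+k]\leq N[I]\cap N_k$ is clear for $|I|\leq1$, and follows in general from~\eqref{recursion} by induction. Since $e(N_k)=1$, the opposite inclusion is a consequence of
\begin{equation}\label{congruence}
e(x)\equiv x\pmod{N[I+k]}\qquad\text{for all } x\in N[I].
\end{equation}
We prove~\eqref{congruence} by induction on $|I|$. It suffices to check it on generators, and the case $I=\emptyset$ is a hypothesis.

If $I=\{i\}$, take $x=g^{-1}yg$ with $y\in N_i$ and $e(y)=y$. Write $e(g)=gz$ with $z\in N_k$. Then $e(x)=z^{-1}xz=x[x,z]$, as required.

If $|I|\geq2$, take $x=[a,b]$ with $a\in U=N[I-i]$ and $b\in N_i$. By induction,
$$
e(a)=ua,\quad e(b)=vb,\qquad\text{where } u\in N[I-i+k],\quad v\in[N_i,N_k].
$$
Work modulo $N[I+k]$. By~\eqref{recursion}, $u$ centralizes $N_i$, and both $[[U,N_i],N_k]$ and $[[U,N_k],N_i]$ are trivial. So $v$ centralizes $U$ by Hall's theorem. As $vb\in N_i$, we obtain $e(x)=[ua,vb]\equiv[a,vb]\equiv[a,b]$.
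\end{proof}

\subsection{Proof of Theorem~\ref{fat}}
This subsection is not needed for Theorem~\ref{main}. Let $P=R_1*\cdots*R_n$, and let $N_i$ be the normal closure of the $i\,$th free factor. The endomorphism that kills the $k\,$th factor and fixes the others satisfies the hypotheses of Lemma~\ref{split}.

For $1\in I$, define $N'[I]$ like $N[I]$, using only orderings that begin with $1$. Then~\eqref{recursion} holds for $N'$, with $i$ ranging over $I\smallsetminus\{1\}$. So the proof of~\eqref{congruence}, started at $I=\{1\}$ and with the same formula for $e(b)$, applies to $N'$ and gives $N'[I]\cap N_k\leq N'[I+k]$. Hence $N_1\cap\cdots\cap N_n\leq N'[\n]$.

The canonical map $P\to G$ takes $N_i$ onto $R_i$. A generator of $[[R_1,\ldots,R_n]]$ lifts, entry by entry, to an element of $N_1\cap\cdots\cap N_n$. Therefore
$$
[[R_1,\ldots,R_n]]\leq R'[\n]\leq R[\n]\leq[[R_1,\ldots,R_n]],
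$$
which proves the theorem.\qed

\section{Proof of Theorem~\ref{main}}\label{section3}

\subsection{Simplicial Groups}
Free products, normal closures and commutator subgroups of simplicial groups are formed degree by degree. We use the following classical facts. For (S1)--(S3) see~\cite{Kan,May}. Fact (S4) is the theorem on excisive triads~\cite[Chapter 10, \S7]{May2}, applied to double mapping cylinders.
\begin{enumerate}
\item[(S1)] Simplicial groups are Kan complexes. A short exact sequence $1\to L'\to L\to L''\to1$ of simplicial groups gives an exact sequence of groups
$$
\cdots\to\pi_1L\to\pi_1L''\to\pi_0L'\to\pi_0L\to\pi_0L''\to1.
$$
\item[(S2)] For a simplicial set $K$ with one vertex, Kan's loop group $\GG K$ is a simplicial group, free in degree $q$ on $K_{q+1}\smallsetminus s_0K_q$, and $\pi_q\GG K\cong\pi_{q+1}|K|$ naturally in $K$.
\item[(S3)] For a path-connected pointed space $Z$, let $S(Z)$ consist of the singular simplices with all vertices at the base point. Then $|S(Z)|\to Z$ is a weak equivalence.
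\item[(S4)] Given two diagrams of spaces of the form $B\leftarrow C\to D$, in each of which $C\to D$ is a closed cofibration, a termwise weak equivalence between them induces a weak equivalence of pushouts.
\end{enumerate}

We also recall the \textit{path group} $EL$ of a simplicial group $L$. Its $q$-simplices are the maps $\omega\colon\Delta^q\times\Delta^1\to L$ that send $\Delta^q\times\{0\}$ to the identity, multiplied pointwise. Evaluation at the other end is a homomorphism $\varepsilon\colon EL\to L$. It is the path fibration of $L$, so its image is the identity component. For a $q$-simplex $t\colon\Delta^q\to\Delta^1$, the formula
$$
(h_t\omega)(x,s)=\omega\bigl(x,\min(s,t(x))\bigr)
$$
defines an endomorphism $h_t$ of $(EL)_q$. Together the $h_t$ form a simplicial homotopy from the trivial map to the identity. For any simplicial group $M$, the endomorphisms $\id*h_t$ therefore show that
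\begin{equation}\label{retract}
M\text{ is a deformation retract of }M*EL.
\end{equation}

\subsection{A Model for the Partition}
From now on we assume the hypotheses of Theorem~\ref{main}. The letters $I,J$ denote disjoint subsets of $\n$.

\begin{lem}\label{model}
There is a simplicial group $P$ with normal simplicial subgroups $N_1,\ldots,N_n$ having the following properties.
\begin{enumerate}
\item[(a)] $\pi_q(P/N_J)\cong\pi_{q+1}(A_J)$ for all $q\geq0$ and all $J\subseteq\n$.
\item[(b)] $\pi_0P=G$, and the image of $\pi_0N_i$ in $G$ is $R_i$.
\item[(c)] Let $T(I,J)$ be the image of $N[I]$ in $P/N_J$. For $k\notin I\cup J$, inclusion and projection give an exact sequence
\begin{equation}\label{ses}
1\to T(I+k,J)\to T(I,J)\to T(I,J+k)\to1.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Put $K_J=S(A)\cup\bigcup_{j\in J}S(A_j)$. For $k\notin J$ we have pushouts $K_{J+k}=K_J\cup_{S(A)}S(A_k)$ and $A_{J+k}=A_J\cup_AA_k$. So $|K_J|\to A_J$ is a weak equivalence, by (S3), (S4) and induction on $|J|$. Let
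$$
H=\GG S(A),\qquad H_i=\GG S(A_i),\qquad H_J=\GG K_J.
$$
The bases in (S2) show that, in each degree, $H_i$ is the free product of $H$ and a free group. They also show that $H_J$ is the free product of the $H_j$, $j\in J$, amalgamated over $H$.

Let $Q_i=H*EH_i$, and let $\rho_i\colon Q_i\to H_i$ be the inclusion on $H$ and $\varepsilon$ on $EH_i$. The image of $\rho_i$ contains the identity component, and by (ii) it meets every component. Hence $\rho_i$ is onto. Define
$$
P=H*EH_1*\cdots*EH_n,
$$
which is the free product of the $Q_i$ amalgamated over $H$, and let $N_i$ be the normal closure of $\Ker\,\rho_i$ in $P$. Dividing by $N_j$ replaces the factor $Q_j$ by $H_j$, so
$$
P/N_J=H_J*\freeprod_{i\notin J}EH_i.
$$
By~\eqref{retract} the inclusions $H_J\to P/N_J$ are homotopy equivalences, and (a) follows. They are natural in $J$, so they identify $\pi_0P\to\pi_0(P/N_i)$ with $\pi_1(A)\to\pi_1(A_i)$. Now (S1) gives (b).

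Assertion (c) can be checked in each degree separately, so fix a degree. There $H_k$ is the free product of $H$ and a free group, so $\rho_k$ has a homomorphic section $\sigma$ that is the identity on $H$. Let $e$ be the endomorphism of $P$, in this degree, given by $\sigma\rho_k$ on $Q_k$ and by the identity on every other $Q_i$. It kills $\Ker\,\rho_k$, hence $N_k$. It is the identity modulo $N_k$, because $\rho_k\sigma\rho_k=\rho_k$. Finally, it fixes $\Ker\,\rho_i$ pointwise for $i\neq k$. In particular $e(N_J)\leq N_J$, and Lemma~\ref{split} applies to the induced endomorphism of $P/N_J$ and the images of the $N_i$. It says that the surjection $T(I,J)\to T(I,J+k)$ has kernel $T(I+k,J)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{model}(b), the epimorphism from the group of vertices of $P$ to $G$ takes $N_i$ onto $R_i$. It therefore takes $N_J$ onto $R_J$ and $N[I]$ onto $R[I]$. Thus $\pi_0(P/N_J)=G/R_J$, and the inclusion $T(I,J)\leq P/N_J$ induces a homomorphism
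\begin{equation}\label{image}
\pi_0T(I,J)\longrightarrow G/R_J\qquad\text{with image } R[I]R_J/R_J.
\end{equation}
Let $D(I,J)$ be its kernel. We compute this kernel from the long exact sequence of~\eqref{ses}.

\medskip
\noindent\textbf{Step 1.} \textit{If $I\cup J\neq\n$, then $D(I,J)=1$ and $\pi_qT(I,J)=0$ for all $q\geq1$.}

We use induction on $|I|$, for all $J$ at once. Since $T(\emptyset,J)=P/N_J$, the case $I=\emptyset$ follows from (i) and Lemma~\ref{model}(a). Now consider $(I+k,J)$, where $(I+k)\cup J\neq\n$. The induction hypothesis applies to $(I,J+k)$ and to $(I,J)$. For every $q\geq0$, the first term of the exact sequence
$$
\pi_{q+1}T(I,J+k)\to\pi_qT(I+k,J)\to\pi_qT(I,J)
$$
therefore vanishes. So the second map is injective, and the assertion passes from $(I,J)$ to $(I+k,J)$.

\medskip
\noindent\textbf{Step 2.} \textit{If $I\cup J=\n$ and $I,J$ are nonempty, then $D(I,J)\cong\pi_{|I|+1}(X)$.}

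Choose $i\in I$. Step 1 applies to the middle term of
$$
1\to T(I,J)\to T(I-i,J)\to T(I-i,J+i)\to1.
$$
Hence
$$
D(I,J)=\Ker\bigl(\pi_0T(I,J)\to\pi_0T(I-i,J)\bigr)\cong\pi_1T(I-i,J+i),
$$
and $\pi_qT(I,J)\cong\pi_{q+1}T(I-i,J+i)$ for $q\geq1$. Use isomorphisms of the second kind to move the remaining $|I|-1$ indices across, one at a time. The result is
$$
D(I,J)\cong\pi_{|I|}T(\emptyset,\n)=\pi_{|I|}(P/N_{\n})\cong\pi_{|I|+1}(X).
$$

\medskip
\noindent\textbf{Step 3.} \textit{If $k\notin I\cup J$, then}
\begin{equation}\label{defect}
D(I,J+k)\cong\bigl(R[I]R_J\cap R_kR_J\bigr)\big/R[I+k]R_J.
\end{equation}

By Step 1, the map~\eqref{image} identifies $\pi_0T(I,J)$ with $R[I]R_J/R_J$. By~\eqref{image} again, the image of $\pi_0T(I+k,J)$ in this group is $R[I+k]R_J/R_J$. So~\eqref{ses} gives
$$
\pi_0T(I,J+k)\cong R[I]R_J/R[I+k]R_J.
$$
The map from this group to $G/R_kR_J$ is induced by the inclusion $R[I]R_J\leq G$, and its kernel is as stated.

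\medskip
We can now conclude. If $(I+k)\cup J\neq\n$, the left side of~\eqref{defect} is trivial by Step 1, so $R[I]R_J\cap R_kR_J=R[I+k]R_J$. Adding one index at a time yields
\begin{equation}\label{intersection}
\bigcap_{i\in I}R_iR_J=R[I]R_J\qquad\text{whenever } I\cup J\neq\n.
\end{equation}
The case $J=\emptyset$ is assertion (1). For assertion (2), let $I\cup J=\n$ with $|I|=m\geq2$, and choose $k\in I$. Step 2, Step 3 and~\eqref{intersection} give, in turn,
$$
\pi_m(X)\cong D(I-k,J+k)\cong\frac{R[I-k]R_J\cap R_kR_J}{R[I]R_J}=\frac{\bigcap_{i\in I}R_iR_J}{R[I]R_J}.
$$
This proves Theorem~\ref{main}.\qed

\medskip
\noindent\textbf{Remark.} The proof needs less than (i). It is enough that, for each $J\subsetneq\n$, the space $A_J$ be path-connected with $\pi_q(A_J)=0$ for $2\leq q\leq|J|+1$. In particular, $A$ need not be aspherical. Indeed, Lemma~\ref{model} does not use asphericity. The induction in Step 1 then gives $D(I,J)=1$ and $\pi_qT(I,J)=0$ for $1\leq q\leq|J|$, and Steps 2 and 3 use no vanishing outside this range.

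\end{document}
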